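# A SHORT PROOF OF THE RELATIVE PLURICANONICAL STABILITY FOR 3-FOLDS OF GENERAL TYPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective threefold of general type with $P_k(X)\ge2$. We give a short proof that the $m$-canonical map is birational for all $m\ge 6k+5$. This contains every assertion of Meng Chen's 1999 theorem on relative pluricanonical stability. The proof consists of an inequality for curves, a weighted blow-up of two points, and one application of the Kawamata–Viehweg vanishing theorem. A change of weights gives the bound $5k+5$.

## Introduction

We work over $\mathbb C$. For a smooth projective threefold $X$ of general type, write $P_m(X)=h^0(X,mK_X)$ and let $\phi_m$ be the rational map given by $|mK_X|$. "Birational" means birational onto the image.

**Problem.** Given that $P_k(X)\ge 2$, find a bound in terms of $k$ beyond which every $\phi_m$ is birational.

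Kollár [12, Corollary 4.8] showed that $\phi_{11k+5}$ is birational. Chen [3] then proved statements (i)–(iv) below, and later obtained the bound $m\ge5k+6$ [5, Theorem 0.1]. Our purpose is to give a simpler proof of the theorem of [3], in the following form.

**Main Theorem.** *Let $X$ be a smooth projective threefold of general type with $P_k(X)\ge2$. Then $\phi_m$ is birational for every $m\ge 6k+5$. In particular:*

*(i) at least one of $\phi_{7k+3}$ and $\phi_{7k+5}$ is birational;*

*(ii) $\phi_m$ is birational for all $m\ge13k+6$;*

*(iii) if $P_k(X)\ge3$, then $\phi_m$ is birational for all $m\ge10k+8$;*

*(iv) $\phi_m$ is birational for all $m\ge12$ if $p_g(X)\ge2$, and for all $m\ge11$ if $p_g(X)\ge3$.*

The earlier proofs known to us turn a pencil in $|kK_X|$ into a fibration and lift sections from a general fibre $F$. The most compact is [6, Theorem 3.5]. Besides the lifting, this route has three ingredients.

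* One compares $K_X|_F$ with the canonical class of the minimal model of $F$. This is done by semipositivity and a limit of repeated vanishing [6, Lemma 2.6], by Kawamata's extension theorem [2, Lemma 2.1], or by adjunction on a relative minimal model of the pencil ([7, Proposition 3.1], [15, Proposition 4.1]).
* One applies a birationality criterion on $F$, such as [6, Theorem 3.2] or Maşek's criterion [2, Lemma 2.3].
* One proves a non-vanishing statement in order to separate different fibres.

Here we construct no fibration and lift no section from a surface. We blow up a very general point of the minimal model with weights $(k,k+1,k+1)$, the weight $k$ being placed on the equation of the member of the pencil through that point. We show that $\mu^*K_X-E$ is nef, where $\mu$ is the blow-up and $E$ its exceptional divisor. A single vanishing then separates two points. The only deep inputs are the existence of minimal models and the vanishing theorem, both used in [3] as well. We need neither semipositivity, nor an extension theorem, nor the theorems of Bombieri, Reider and Xiao. The main proof does not distinguish types of pencils or of surfaces.

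Several ideas are borrowed. Separating points by a nef divisor on a blow-up is the Seshadri-constant method of Demailly [8] and Ein–Küchle–Lazarsfeld [9]. Lemma 1.1 is a familiar use of the genus formula and the index theorem; compare [1] and [2, Lemma 2.5]. Lemma 1.2 is classical adjunction and serves as a numerical substitute for the comparison above. Its closest precedents are [7] and [15], and Rösler [14] passes to the same resolution of a surface when estimating Seshadri constants of adjoint divisors. What we have not found elsewhere is Proposition 2.2.1 and the resulting one-step proof.

**Definition.** A threefold $X$ is *minimal* if it is projective with $\mathbb Q$-factorial terminal singularities and $K_X$ is nef. Curves and surfaces are irreducible, reduced and projective. A singular variety is *of general type* if its resolutions are.

Every smooth projective threefold of general type has a minimal model $X$ with the same pluricanonical maps. This model has finitely many singular points, and $K_X^3>0$ (see [13]).

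## 1. Preparation

**Vanishing Theorem** ([11, Theorem 1-2-5 and Remark 1-2-6]). *Let $W$ be a projective variety with klt singularities, and let $A$ be a nef and big $\mathbb Q$-Cartier integral Weil divisor on $W$. Then $H^i(W,\mathcal O_W(K_W+A))=0$ for $i>0$.*

**Lemma 1.1.** *Let $F$ be a smooth surface of general type and $C\subset F$ a curve of geometric genus at least $2$. Then $K_F\cdot C\ge\operatorname{mult}_xC$ for every $x\in C$.*

*Proof.* Let $F\to F_0$ be the contraction onto the minimal model. Since $C$ is not rational, its image is a curve $C_0$. Put $d=K_{F_0}\cdot C_0$ and $n=\operatorname{mult}_xC$. Then
$$K_F\cdot C\ge d\ge0,\qquad p_a(C_0)\ge p_a(C)\ge 2+\tfrac12n(n-1).$$
As $K_{F_0}^2\ge1$, the Hodge index theorem gives $C_0^2\le d^2$. Hence
$$d(d+1)\ \ge\ C_0^2+K_{F_0}\cdot C_0\ =\ 2p_a(C_0)-2\ >\ n(n-1).$$
Thus $d>n-1$, and so $d\ge n$. ∎

**Lemma 1.2.** *Let $X$ be a minimal threefold, $D$ an effective Weil divisor, and $x\in D$ a point at which $X$ and $D$ are smooth. Let $S$ be the component of $D$ through $x$, and $F$ the minimal resolution of the normalization of $S$. If $C\subset S$ is a curve through $x$, with strict transform $C'\subset F$, then*
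$$(K_X+D)\cdot C\ \ge\ K_F\cdot C'.$$

*Proof.* Write $D=S+R$, so that $R\ge0$ and $x\notin\operatorname{Supp}R$. Let $\nu:T\to S$ be the normalization and $\tau:F\to T$ the minimal resolution. Both are isomorphisms over a neighbourhood of $x$.

Away from the finitely many singular points of $X$, the divisors $S$ and $R$ are Cartier and $\omega_S=\omega_X(S)|_S$. There, duality for the finite map $\nu$ gives $\nu^*\omega_S\cong\omega_T(N)$, where $N\ge0$ is the conductor divisor. Finitely many points do not affect Weil divisor classes on $T$, so
$$\nu^*\bigl((K_X+D)|_S\bigr)\sim_{\mathbb Q}K_T+\Delta .$$
Here $\Delta$, the closure of $N+\nu^*R$, is effective and misses $x$.

Define $B$ by $K_F+B=\tau^*(K_T+\Delta)$, where $\tau_*K_F=K_T$. Write $B=B_+-B_-$ with $B_\pm\ge0$ having no common component. Since $\tau_*B=\Delta\ge0$, the divisor $B_-$ is $\tau$-exceptional. Since $\tau$ is minimal, $B\cdot B_-=-K_F\cdot B_-\le0$. Therefore
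$$B_-^2=B_+\cdot B_--B\cdot B_-\ge0,$$
and negative definiteness forces $B_-=0$. So $B$ is effective. It misses $x$, hence does not contain $C'$, and
$$(K_X+D)\cdot C=(K_F+B)\cdot C'\ge K_F\cdot C'.\qquad∎$$

We next recall weighted blow-ups. Let $X$, $D$ and $x$ be as in Lemma 1.2. Choose local parameters $u,v,w$ at $x$ with $D=\{u=0\}$. For coprime positive integers $a,b$, let $\mu:W\to X$ be the blow-up of $x$ in which $u,v,w$ have weights $a,b,b$. It is projective, is an isomorphism over $X\setminus\{x\}$, and is toric in these coordinates. It has the following standard properties.

* (W1) $E=\mu^{-1}(x)$ is a prime $\mathbb Q$-Cartier divisor and $-E$ is $\mu$-ample. Along $E$ the variety $W$ has only quotient singularities, so $W$ is klt.
* (W2) The function $u$ has order $a$ along $E$, and every nonzero linear combination of $v$ and $w$ has order $b$.
* (W3) $K_W=\mu^*K_X+(a+2b-1)E$, and $E^3=1/(ab^2)$.

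A tilde will denote the strict transform on $W$.

**Lemma 1.3.** *If $C\subset D$ is a curve through $x$, then $b\,(E\cdot\widetilde C)\le\operatorname{mult}_xC$.*

*Proof.* Since $u$ vanishes on $C$, the functions $v,w$ generate the maximal ideal of $\mathcal O_{C,x}$. So the orders of a general linear combination $h$ of $v$ and $w$ on the branches of $C$ at $x$ add up to $\operatorname{mult}_xC$. By (W2), the divisor $\mu^*\operatorname{div}(h)-bE$ is effective near $E$, and it does not contain $\widetilde C$. Pull it back to the normalization of $C$ and sum its coefficients at the points over $x$. This gives $\operatorname{mult}_xC-b\,(E\cdot\widetilde C)\ge0$. ∎

## 2. Proof of the main theorem

### 2.1. Good points

Replace $X$ by a minimal model, and fix a one-dimensional linear system $\Lambda\subset|kK_X|$. It may have fixed components and reducible members. Call a point $x\in X$ *good* if:

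* (a) $X$ is smooth at $x$, the point $x$ is not in the base locus of $\Lambda$, and the unique member $D_x\in\Lambda$ through $x$ is smooth at $x$;
* (b) every curve and every surface through $x$ is of general type.

Condition (a) holds on a dense open set, by generic smoothness. Condition (b) holds outside a countable union of proper closed subsets. This is the standard consequence of two facts: the subvarieties of $X$ form countably many families, and the general member of a family covering a variety of general type is of general type. Thus a very general point of $X$ is good.

If $x$ is good and $C\subset D_x$ is a curve through $x$, then
$$(k+1)\,K_X\cdot C\ \ge\ \operatorname{mult}_xC. \tag{1}$$
Indeed, apply Lemma 1.2 to $D=D_x\sim kK_X$. By (b), Lemma 1.1 applies to the resulting pair $C'\subset F$. Hence
$$(k+1)K_X\cdot C\ge K_F\cdot C'\ge\operatorname{mult}_xC'=\operatorname{mult}_xC.$$

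### 2.2. A nef divisor

For a good point $x$, take local parameters $u,v,w$ with $D_x=\{u=0\}$. Let $\mu_x$ be the blow-up of $x$ with weights $(k,k+1,k+1)$, and $E_x$ its exceptional divisor.

**Proposition 2.2.1.** *The divisor $M_x=\mu_x^*K_X-E_x$ is nef.*

*Proof.* By (W1), $M_x$ is positive on curves in $E_x$. Any other curve is the strict transform $\widetilde C$ of a curve $C\subset X$. If $x\notin C$, then $M_x\cdot\widetilde C=K_X\cdot C\ge0$. So assume $x\in C$.

By (W2), $kM_x\sim_{\mathbb Q}\mu_x^*D_x-kE_x=\widetilde D_x$. Thus $M_x\cdot\widetilde C\ge0$ if $C\not\subset D_x$. If $C\subset D_x$, then Lemma 1.3 and (1) give
$$E_x\cdot\widetilde C\ \le\ \frac{\operatorname{mult}_xC}{k+1}\ \le\ K_X\cdot C.\qquad∎$$

### 2.3. Proof of the main theorem

Let $m\ge6k+5$, and let $x\ne y$ be any two good points. Let $\mu:W\to X$ be obtained by performing both blow-ups $\mu_x$ and $\mu_y$. Put $H=\mu^*K_X$. This is an integral Weil divisor, because $K_X$ is Cartier near $x$ and $y$.

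By Proposition 2.2.1, $M_x=H-E_x$ and $M_y=H-E_y$ are nef on $W$. The divisors $E_x$ and $E_y$ are disjoint, and $H$ is trivial on each of them. Hence
$$(M_x+M_y)^3\ \ge\ 3\,M_x^2\cdot M_y\ =\ 3K_X^3\ >\ 0 .$$
So the integral divisor
$$A=(m-1)H-(3k+2)(E_x+E_y)=(m-6k-5)H+(3k+2)(M_x+M_y)$$
is nef and big. By (W3), $K_W=H+(3k+1)(E_x+E_y)$, and the Vanishing Theorem gives
$$H^1\bigl(W,\mathcal O_W(mH-E_x-E_y)\bigr)=0. \tag{2}$$

The direct image of this sheaf on $X$ is $\mathcal I_{\{x,y\}}\otimes\mathcal O_X(mK_X)$. By the Leray spectral sequence, the $H^1$ of the direct image injects into (2), so it vanishes too. Therefore the evaluation map
$$H^0(X,mK_X)\longrightarrow\mathbb C_x\oplus\mathbb C_y$$
is surjective. Thus $\phi_m$ is defined and injective on the set of good points. The complement of this set lies in a countable union of proper closed subsets, so $\phi_m$ is birational.

Each of $7k+5$, $13k+6$ and $10k+8$ is at least $6k+5$, which gives (i)–(iii). For $k=1$ we have $6k+5=11$, which gives (iv). ∎

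### 2.4. A refinement

The Main Theorem is now proved. The following optional variant shows that the method loses nothing against the bound $5k+6$ of [5].

**Theorem 2.4.1.** *Under the hypotheses of the Main Theorem, $\phi_m$ is birational for all $m\ge5k+5$.*

*Proof.* For good points $x\neq y$, put
$$(\Gamma,p,q)=\begin{cases}(D_x,\ k,\ 2k+2)&\text{if }D_x=D_y,\\ (D_x+D_y,\ 2k,\ k+1)&\text{if }D_x\ne D_y.\end{cases}$$
Then $\Gamma\sim pK_X$, and $\Gamma$ agrees with $D_z$ near each $z\in\{x,y\}$. Let $e=\gcd(p,q)$, and blow up both points with weights $(p/e,q/e,q/e)$. Put $H=\mu^*K_X$, $G=(E_x+E_y)/e$ and $M=H-G$.

We claim that $M$ is nef. It is positive on exceptional curves, and $pM\sim_{\mathbb Q}\widetilde\Gamma$. So it suffices to test $\widetilde C$ for curves $C\subset\Gamma$. Such a curve contains at most $q/(k+1)$ of the two points. By Lemma 1.3 and (1), each of them contributes at most $(k+1)(K_X\cdot C)/q$ to $G\cdot\widetilde C$. Hence $G\cdot\widetilde C\le K_X\cdot C$, which proves the claim.

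The number $p+2q$ is $5k+4$ in the first case and $4k+2$ in the second. So the integral divisor
$$A=(m-1)H-(p+2q)G=(m-1-p-2q)H+(p+2q)M$$
is nef. It is big unless $D_x=D_y$ and $m=5k+5$. In that case it is big as well: Proposition 2.2.1 and (W3) give $K_X^3\ge 1/\bigl(k(k+1)^2\bigr)$, so
$$M^3=K_X^3-\frac1{2k(k+1)^2}>0.$$
Finally, $K_W+A=mH-E_x-E_y$ by (W3). Thus (2) holds, and we conclude as in 2.3. ∎

## 3. Open problems

**3.1.** Sharper bounds are known for small $k$. For $k=1,2,3$, the map $\phi_m$ is birational for $m\ge8$, $11$, $14$ respectively ([4], [2], [10]). These values suggest the following.

**Question.** Does $P_k(X)\ge2$ imply that $\phi_m$ is birational for all $m\ge3k+5$?

**3.2.** The blow-up argument of 2.2 and 2.3 makes sense in every dimension, but our proof of (1) relies on the members of the pencil being surfaces. Is there an equally elementary substitute for (1) on minimal fourfolds?
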